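\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exmp}[thm]{Example}
\def\R{{\mathbb R}}
\def\cO{{\mathcal O}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}

\begin{document}

\title{Submanifolds containing $k$ circles through each point\\ and Pythagorean tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Skopenkov and Krasauskas parametrized surfaces with two noncospheric circles through each point by Pythagorean tuples of biquadratic polynomials. We extend their theorem to $k$-dimensional submanifolds of $S^n$ with $k$ circles through each point. If the circles are coordinate lines, the theorem holds for all $k$ and $n$, and cospheric circles can be allowed at the cost of square roots. Without any assumption on how the circles fit together, a polynomial parametrization exists for $k\ge3$ as soon as the submanifold spans a sphere of dimension greater than $23\cdot3^{k-3}-2$. This bound is optimal for each $k$, and all extremal counterexamples come from quintic threefolds in $P^6$.
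\end{abstract}

\section{Introduction}

This paper is about $k$-dimensional submanifolds which contain $k$ circular arcs through each point. We work in the unit sphere $S^n\subset\R^{n+1}$; stereographic projection transfers the results to $\R^n$.

The case $k=2$ goes back to Darboux and is well understood. Schicho \cite{Schicho} classified surfaces covered by two families of conics. Building on this, Skopenkov and Krasauskas \cite{SK15} reduced the problem on circles to an equation in polynomials, and then solved the problem in $\R^3$ and the equation for $S^4$ \cite{SK19}. Their classification was recently refined by Frischauf, Lubbes, and Schr\"ocker \cite{FLS}. For arbitrary $n$, Lubbes \cite{Lubbes} listed the possible degrees and numbers of circles. The only surfaces with infinitely many circles through a general point are the $2$-sphere and the Veronese surface in $S^4$ \cite{Kollar,Lubbes}. For $k\ge3$, the work closest to ours concerns \emph{orthogonal} coordinate systems with circular coordinate lines \cite{BHV,MHK}. Hwang \cite{Hwang} studied webs of algebraic curves in general, and showed the importance of the integrability of pairs of families.

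Let us fix the terminology. An \emph{analytic $k$-fold} is a connected real analytic submanifold $\Phi\subset S^n$ of dimension $k\ge2$. A \emph{circular web} on $\Phi$ is a collection of $k$ analytic foliations by circular arcs whose tangents are linearly independent at each point. Suppose that $k$ arcs with independent tangents are drawn in $\Phi$ through each point and depend on it analytically. The $i$-th arcs through the points of a transversal hypersurface foliate an open set, so we get a circular web near any given point. If $\Phi$ contains only finitely many circles through each point of a dense subset, then the drawn arcs themselves form a web, because their circles can depend on only $k-1$ parameters.

A web is a \emph{net}, if locally its arcs are the coordinate lines of some coordinates $u_1,\dots,u_k$. For $k=2$ each web is a net. An \emph{$(i,j)$-surface} of a net is a connected piece of a surface on which all the coordinates except $u_i$ and $u_j$ are constant. Call a surface \emph{ordinary}, if through each point of a dense subset it contains arcs of only finitely many circles. Two circles are \emph{cospheric}, if they lie on a common $2$-sphere.

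A \emph{Pythagorean parametrization} of $\Phi$ is a tuple $X_0,\dots,X_{n+1}\in\R[u_1,\dots,u_k]$ of polynomials of degree at most $2$ in each variable such that
\begin{equation}\label{eq-pyth}
X_1^2+\dots+X_{n+1}^2=X_0^2
\end{equation}
and each point of $\Phi$, outside a subset of smaller dimension, has homogeneous coordinates $X_0(u):\dots:X_{n+1}(u)$ for some $u\in\R^k$. The theorem which we improve reads as follows.

\begin{thm}[{\cite[Corollary~1.6]{SK15}, \cite[Theorem~1.2]{SK19}}]\label{th-SK}
An ordinary surface with a circular web whose two circles through each point are noncospheric has a Pythagorean parametrization.
\end{thm}

Our first result extends this to nets of any dimension and removes the assumption that the circles are noncospheric. Theorem~\ref{th-SK} is part~(a) for $k=2$.

\begin{mainthm}\label{th-net}
Let $\Phi\subset S^n$ be an analytic $k$-fold with a circular net. Assume that for each $i\ne j$ the ordinary $(i,j)$-surfaces cover a dense subset of $\Phi$.

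\textup{(a)} If for each $i\ne j$ the $i$-th and the $j$-th circles through some point are noncospheric, then $\Phi$ has a Pythagorean parametrization whose coordinate lines are the circles of the net.

\textup{(b)} In general, near each point of an open dense subset, the net consists of the coordinate lines of a parametrization
\begin{equation}\label{eq-roots}
(X_0,\dots,X_{n+1})=\sqrt{G_1}\,e_1+\dots+\sqrt{G_N}\,e_N,
\qquad e_m\in\R^{n+2},\quad G_m\in\R[u_1,\dots,u_k],
\end{equation}
satisfying~\eqref{eq-pyth}, in which each variable $u_i$ has one of the following types:
\begin{itemize}
\item[\textup{(I)}] each $G_m$ is the square of a polynomial of degree at most $2$;
\item[\textup{(II)}] each $G_m$ is either the square of a polynomial of degree at most $1$, or one fixed polynomial of degree at most $2$;
\item[\textup{(III)}] each $G_m$ is one of three fixed polynomials of degree at most $1$.
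\end{itemize}
Here the $G_m$ are viewed as polynomials in $u_i$ over the field of rational functions in the other variables, up to factors from that field.
\end{mainthm}

Conversely, the coordinate lines of any immersion of this form are circular arcs, because along each of them the vector~\eqref{eq-roots} stays in a $3$-dimensional space.

\begin{exmp}
Set $F=1-2u^2+s(1+u^2)$ and $G=1-2v^2-s(1+v^2)$. Near the origin the map
$$
(u,v,s)\mapsto\tfrac1{\sqrt2}\bigl(u,\ v,\ 2uv,\ \sqrt F,\ v\sqrt F,\ \sqrt G,\ u\sqrt G\bigr)
$$
gives a circular net on a threefold in $S^6$. The variables $u,v$ have type \textup{(II)}, and $s$ has type \textup{(III)}.
\end{exmp}

For $k\ge3$ a web need not be a net. Our second result needs none of the assumptions of Main Theorem~\ref{th-net} on the web. Denote by $\overline\Phi$ the Zariski closure of $\Phi$ in the complex projective space $P^{n+1}$.

\begin{thm}\label{th-web}
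Let $k\ge3$, and let $\Phi\subset S^n$ be an analytic $k$-fold with a circular web, not contained in a sphere of smaller dimension. Then $\dim\overline\Phi=k$, $n+2\le3^k$, and $\deg\overline\Phi\le2^kk!$. If
\begin{equation}\label{eq-threshold}
n+2>23\cdot3^{k-3}\qquad\text{or}\qquad\deg\overline\Phi>\tfrac56\,2^kk!,
\end{equation}
then the web is a net, and it consists of the coordinate lines of a Pythagorean parametrization.
\end{thm}

For instance, a threefold with a circular web spans at most $S^{25}$ and has degree at most $48$. It has a Pythagorean parametrization once it spans at least $S^{22}$ or has degree at least $41$. None of the constants can be improved, and Theorem~\ref{th-SK} does not extend to all webs.

\begin{thm}\label{th-sharp}
Let $k\ge3$.

\textup{(a)} The bounds $3^k$ and $2^kk!$ in Theorem~\ref{th-web} are attained.

\textup{(b)} There is a $k$-fold as in Theorem~\ref{th-web} with $n+2=23\cdot3^{k-3}$ and $\deg\overline\Phi=\frac56\,2^kk!$ which has no Pythagorean parametrization. It contains exactly $k$ circles through each point, and they are pairwise noncospheric.

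\textup{(c)} Let $\Phi$ be any $k$-fold as in Theorem~\ref{th-web} with $n+2=23\cdot3^{k-3}$ and without a Pythagorean parametrization. Then $\overline\Phi$ is projectively equivalent to $V\times(P^1)^{k-3}$ embedded by the forms of degree $2$ on each factor, where $V$ is a threefold of degree $5$ spanning $P^6$.
\end{thm}

There is a counterpart of these two extremal cases for lines: both $(P^1)^3$ and the quintic del Pezzo threefold appear in the Mezzetti--Portelli classification of threefolds covered by lines \cite{MP}.

Like Theorem~\ref{th-SK}, our parametrization theorems reduce a geometric problem to equation~\eqref{eq-pyth}; we do not solve the equation. Theorems~\ref{th-net}, \ref{th-web}, and \ref{th-sharp} are proved in Sections~\ref{sec-param}, \ref{sec-est}, and \ref{sec-class} respectively.

\section{Parametrization results}\label{sec-param}

This section contains the proof of Main Theorem~\ref{th-net}. Each direction which obstructs a polynomial parametrization turns out to define an involution on a circle of the net. The key point, Lemma~\ref{l-galois}, is that these involutions commute.

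Throughout the section $\Phi$ carries a circular net. We work in a \emph{box}, i.e., a product of intervals in the coordinates $u_1,\dots,u_k$, and write $\partial_i=\partial/\partial u_i$. To \emph{shrink} means to pass to a smaller box, possibly with another center. A \emph{reparametrization} replaces each $u_i$ by a function of $u_i$. A \emph{lift} is a nowhere zero analytic vector $X(u)\in\R^{n+2}$ of homogeneous coordinates. It is isotropic for the form $\langle X,X\rangle=X_1^2+\dots+X_{n+1}^2-X_0^2$. The lifts of the points of a circle span a $3$-dimensional space, and two distinct circles are cospheric exactly when their spaces meet in a plane.

Parametrizing the $i$-th circles rationally, near any point we can write
$$
X=\lambda_i\,(p_i+q_it_i+r_it_i^2),
$$
where all the terms are analytic, $\partial_it_i\ne0$, and the vectors $p_i,q_i,r_i$ do not depend on $u_i$. On each circle the only freedom is to replace $t_i$ by $(at_i+b)/(ct_i+d)$ and $\lambda_i$ by a constant multiple of $\lambda_i(ct_i+d)^2$. Hence the Schwarzian derivative $S_i$ of $t_i$ with respect to $u_i$ is well defined, and $\mu_i:=\lambda_i\partial_it_i$ is well defined up to a factor independent of $u_i$. Call a pair $(i,j)$ \emph{untwisted}, if
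\begin{equation}\label{eq-untwisted}
\partial_jS_i=\partial_iS_j=\partial_i\partial_j\log|\mu_i/\mu_j|=0
\end{equation}
identically, and \emph{twisted} otherwise. These equations are invariant under reparametrizations and changes of the lift. By analyticity they either hold on all of $\Phi$ or fail on an open dense subset. They make sense on each $(i,j)$-surface separately, so we also speak of twisted and untwisted surfaces.

\begin{lem}\label{l-untwisted}
All pairs are untwisted if and only if near each point, after a reparametrization, some lift is a polynomial of degree at most $2$ in each variable. In this case such a lift is a Pythagorean parametrization of the whole $k$-fold.
\end{lem}

\begin{proof}
For a polynomial lift take $t_i=u_i$ and $\lambda_i=1$; then \eqref{eq-untwisted} holds. Conversely, assume \eqref{eq-untwisted} for all pairs. Each $S_i$ depends on $u_i$ only, so a reparametrization makes it zero. Then we may take $t_i=u_i$ and $\mu_i=\lambda_i$. The form $\sum_i\partial_i\log|\lambda_i|\,du_i$ is closed, hence equals $d\log\lambda$ for some $\lambda$. The lift $X/\lambda$ is quadratic in each variable separately, and thus is a polynomial.

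On the overlap of two boxes, two such systems of coordinates differ by fractional-linear changes of the variables, because $S_i=0$ in both. So all these lifts define the same rational map from $(\R P^1)^k$, up to automorphisms of the factors. The coordinates of each lift are coprime, since a common factor involving $u_i$ would make the $u_i$-lines straight. Thus the homogenization of any one lift covers $\Phi$. The points with some $u_i=\infty$ give a subset of smaller dimension.
\end{proof}

The next two lemmas describe twisted surfaces. In substance they are known \cite{Coolidge,Schicho,Lubbes}; we prove them in the form which we need.

\begin{lem}\label{l-surface}
If $\Sigma$ is a twisted surface, then $\overline\Sigma$ is a surface of degree at most $4$. If $\Sigma$ is also ordinary, then the two circles through each point are cospheric.
\end{lem}

\begin{proof}
A polynomial of degree at most $m$ with $2m+1$ zeros on a circle vanishes on it. Hence on $\Sigma$ it is determined by its values on a grid of $(2m+1)^2$ points, and $\dim\overline\Sigma=2$. Take a desingularization $T\to\overline\Sigma$ defined over $\R$, and let $H$ be the pullback of the hyperplane class. After shrinking, $\Sigma$ is an open subset of the real locus of $T$. The circles give smooth rational curves $\alpha_v,\beta_u\subset T$ of degree $2$ with respect to $H$. A holomorphic $1$-form vanishes along all of them, hence $H^1(T,\cO)=0$.

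There are only countably many numerical classes, so uncountably many of the curves $\alpha_v$ have the same class. Let $\alpha$ be one of them; then $\alpha^2\ge0$. The exact sequence $0\to\cO\to\cO(\alpha)\to\cO_{P^1}(\alpha^2)\to0$ shows that the real linear system $|\alpha|$ has dimension $\alpha^2+1$ and no base points. Choose $\beta$ in the same way.

Suppose that $\alpha^2\ge1$. The Hodge index theorem gives $H^2\le(H\cdot\alpha)^2/\alpha^2\le4$. Through each point of $\Sigma$ near a point of $\alpha$ there pass infinitely many real members of $|\alpha|$ close to $\alpha$. They are embedded as real conics with a real point, i.e., as circles. So $\Sigma$ is not ordinary. The case $\beta^2\ge1$ is the same.

Now let $\alpha^2=\beta^2=0$. The two pencils define real morphisms $f,g\colon T\to P^1$. The map $f$ is constant on uncountably many curves $\alpha_v$, hence on all of them by analyticity. Likewise $g$ is constant on each $\beta_u$. All but finitely many of these curves are entire fibers. The map $(f,g)$ has degree $\kappa:=\alpha\cdot\beta\ge1$. If $\kappa=1$, then its inverse parametrizes the conics birationally, and so is given by real polynomials of degree $2$ in each variable. This is impossible for a twisted surface. Thus $\kappa\ge2$. Then generic, and hence all, circles of different families are cospheric, because their complexifications have two common points. Finally, $H^2\le(H\cdot(\alpha+\beta))^2/(\alpha+\beta)^2=8/\kappa\le4$.
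\end{proof}

In Lemmas~\ref{l-cospheric}--\ref{l-gauge} we assume that $\Phi$ satisfies the density assumption of Main Theorem~\ref{th-net}.

\begin{lem}\label{l-cospheric}
Let the pair $(i,j)$ be twisted. Then the $i$-th and the $j$-th circles through each point are cospheric. After shrinking, on each $(i,j)$-surface we have
\begin{equation}\label{eq-cyclide}
X=\lambda\,(a+bz+cz'+dzz'+ew),\qquad w^2=F(z,z'),
\end{equation}
where $z=z(u_i)$ and $z'=z'(u_j)$ are local coordinates, $a,b,c,d,e$ are linearly independent constant vectors, and $F$ is a polynomial of degree at most $2$ in each variable. These data depend analytically on the surface. On each $u_i$-line, $F$ has two distinct roots $z\in P^1$, and similarly for $u_j$. The polynomial $F$ is not of the form $F_1(z)F_2(z')$.
\end{lem}

\begin{proof}
By Lemma~\ref{l-surface} the circles are cospheric at a dense set of points, hence everywhere. An ordinary surface does not lie in a $2$-sphere. So we can shrink the box until each $(i,j)$-surface is twisted and its lift spans at least $5$ dimensions.

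Fix one surface and write $u,v$ for $u_i,u_j$. Let $\cA_v$ and $\cB_u$ be the $3$-dimensional spaces of its circles. Take $v\ne v'$. For all but finitely many $u$ we have $X(u,v)\notin\cA_{v'}$. Then the planes $\cB_u\cap\cA_v$ and $\cB_u\cap\cA_{v'}$ are distinct, so they span $\cB_u$ and meet in a line. Therefore the lift of the surface spans $\cA_v+\cA_{v'}$, this space has dimension $5$, and $\cA_v\cap\cA_{v'}$ is a line $\R e$ contained in each $\cB_u$. By symmetry any two spaces $\cB_u$ meet exactly in $\R e$, and $e$ lies in each $\cA_v$.

Modulo $e$ we get two families of pairwise skew lines in $\R P^3$ such that lines of different families meet. They belong to the two rulings of a smooth quadric. Hence after shrinking $X=\lambda(P+ew)$, where $P=a+bz+cz'+dzz'$. The vector $e$ and the quadric are determined by three circles of one family, so the data can be chosen to depend analytically on the surface.

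If $\langle e,e\rangle=0$, then $2w\langle P,e\rangle=-\langle P,P\rangle$. Here $\langle P,e\rangle$ is not identically zero, since nonproportional isotropic vectors are not orthogonal. Then $2\langle P,e\rangle X/\lambda$ is biquadratic in $z,z'$, and the surface is untwisted. So $\langle e,e\rangle\ne0$. Choose $a,b,c,d$ orthogonal to $e$ and set $F=-\langle P,P\rangle/\langle e,e\rangle$. This gives \eqref{eq-cyclide}. Shrink so that $w\ne0$.

A double root of $F$ would make $w$ linear in $z$, and a circle straight. If $F=F_1(z)F_2(z')$, we may assume $F_1,F_2>0$. Then quadratic parametrizations of the conics $(1:z:\sqrt{F_1})$ and $(1:z':\sqrt{F_2})$ give a biquadratic lift, which is again impossible.
\end{proof}

\begin{lem}\label{l-galois}
After shrinking and a reparametrization, the following holds for each $i$. On each $i$-th circle, $u_i$ is a rational function of $t_i$ of degree $g_i\in\{1,2,4\}$, depending analytically on the circle and having no infinite critical value. It is the quotient map by a group $\Gamma_i$ of $g_i$ real fractional-linear transformations, each of order at most $2$. For each twisted pair $(i,j)$, the group $\Gamma_i$ contains the involution $(z,w)\mapsto(z,-w)$ of the circle given by \eqref{eq-cyclide}.
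\end{lem}

\begin{proof}
Fix $i$; the indices $j,l$ below are different from $i$. Let $M$ be the fraction field of the ring of real analytic functions on the box which do not depend on $u_i$. Let $K=M(t_i)$. This field is generated over $M$ by the ratios of the coordinates of $X$. Recall that two functions have the same Schwarzian derivative in $u_i$ exactly when they differ by a fractional-linear transformation over $M$.

For each $j$ we define $f_j\in K$ and an automorphism $\sigma_j$ of $K$ over $M$. If $(i,j)$ is untwisted, let $f_j$ be obtained from $t_i$ by freezing $u_j$, and let $\sigma_j$ be the identity. Since $\partial_jS_i=0$, we have $K=M(f_j)$. If $(i,j)$ is twisted, then $K=M(z,w)$ by \eqref{eq-cyclide}. Set $f_j=z$, and let $\sigma_j$ change the sign of $w$. In both cases $\partial_jf_j=0$, the fixed field of $\sigma_j$ is $M(f_j)$, and $\partial_j$ preserves $K$ and commutes with $\sigma_j$. We claim that
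\begin{equation}\label{eq-constants}
f\in K\ \text{ and }\ \partial_jf=0\qquad\Longrightarrow\qquad f\in M(f_j).
\end{equation}
Only the twisted case needs a proof. Write $f=p+qw$ with $p,q\in M(z)$. Then $\partial_j(qw)=0$, hence $\partial_j(q^2F)=0$. Suppose that $q\ne0$. On a generic $(i,j)$-surface, $q^2F$ is then a nonzero rational function of $z$ alone. Its finite zeros and poles of odd order are the finite roots of $F(\cdot,z')$. So these roots do not depend on $z'$, and $F=F_1(z)F_2(z')$. This contradicts Lemma~\ref{l-cospheric} and proves \eqref{eq-constants}.

Apply \eqref{eq-constants} to $f=\partial_lf_j$. We see that $\partial_l$ preserves $M(f_j)$. The derivations $\partial_l$ and $\sigma_j\partial_l\sigma_j$ thus agree on $M(f_j)$, and hence on its algebraic extension $K$. So each $\partial_l$ commutes with each $\sigma_j$. Now we can apply \eqref{eq-constants} to $f=\sigma_lf_j$. We see that $\sigma_l$ preserves the fixed field of $\sigma_j$, and hence commutes with $\sigma_j$. Commuting involutions generate a subgroup of $\mathrm{PGL}_2(M)$ of order $1$, $2$, or $4$. Denote this subgroup by $\Gamma_i$ and its order by $g_i$.

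For each $l$, the $\Gamma_i$-orbit of $f_l$ is annihilated by $\partial_l$, and the degrees of its elements in $t_i$ add up to $g_i$. Some elementary symmetric function $s_l$ of the orbit does not belong to $M$. It is invariant and has degree at most $g_i$, so it generates the fixed field of $\Gamma_i$ over $M$. Thus all the functions $s_l$ have the same Schwarzian derivative in $u_i$. Since $\partial_ls_l=0$ for each $l$, this derivative depends on $u_i$ alone. After shrinking, it is the Schwarzian derivative of a function $\varphi(u_i)$, which therefore also generates the fixed field. Take $\varphi(u_i)$ as the new $u_i$. Shrink so that the transformations in $\Gamma_i$ and the quotient map do not degenerate on any circle. A constant fractional-linear change of $u_i$ and another shrinking make the critical values finite.

This construction does not affect the other coordinates, so it can be applied to each $i$ in turn.
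\end{proof}

Write $u_i=A_i(t_i)/B_i(t_i)$ in lowest terms. On each $u_i$-line consider the space of functions $E_i:=|B_i(t_i)|^{-2/g_i}\operatorname{span}(1,t_i,t_i^2)$. It has the basis
\begin{equation}\label{eq-bases}
\begin{array}{ll}
1,\quad u_i,\quad u_i^2,&\text{if }g_i=1;\\[2pt]
1,\quad u_i,\quad\sqrt{|(u_i-a_i)(u_i-b_i)|},&\text{if }g_i=2;\\[2pt]
\sqrt{|u_i-a_i|},\quad\sqrt{|u_i-b_i|},\quad\sqrt{|u_i-c_i|},\quad&\text{if }g_i=4,
\end{array}
\end{equation}
where $a_i,b_i,c_i$ are the critical values. Indeed, the case $g_i=1$ is clear. For $g_i=2$ the polynomials $A_i-a_iB_i$ and $A_i-b_iB_i$ are squares of independent complex polynomials of degree at most $1$. For $g_i=4$ a real change of $t=t_i$ brings $\Gamma_i$ to the form $\{\pm t,\pm1/t\}$. The critical values are then real, and the critical fibers are given by the squares of $t$, $t^2+1$, and $t^2-1$. Each point over a critical value is critical, so the radicands in \eqref{eq-bases} do not vanish in the box.

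\begin{lem}\label{l-gauge}
The squares of the functions \eqref{eq-bases} are rational in $u_1,\dots,u_k$. There is a lift whose coordinates belong to $E_i$ on each $u_i$-line, for all $i$ simultaneously.
\end{lem}

\begin{proof}
Set $\nu_i=\lambda_i|B_i(t_i)|^{2/g_i}$, so that the coordinates of $X/\nu_i$ belong to $E_i$. Up to a factor independent of $u_i$, the function $\nu_i$ does not depend on the choice of $t_i$. Call $a_i+b_i,\,a_ib_i$ (for $g_i=2$) or $a_i,b_i,c_i$ (for $g_i=4$) the \emph{branch data}. We check on each $(i,j)$-surface that
\begin{equation}\label{eq-closed}
\partial_i\partial_j\log|\nu_i/\nu_j|=0
\end{equation}
and that the branch data of $u_i$ are rational in $u_j$ of degree at most $2$.

Let $(i,j)$ be untwisted. By Lemma~\ref{l-untwisted} applied to the surface, we may take $t_i=t_i(u_i)$, $t_j=t_j(u_j)$, and $\lambda_i=\lambda_j$. Then $A_i,B_i,A_j,B_j$ can be taken with constant coefficients, and both assertions follow.

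Let $(i,j)$ be twisted, and use \eqref{eq-cyclide}. By Lemma~\ref{l-galois}, $u_i=A(z)/B(z)$ is a rational function of degree $g_i/2$. Its coefficients are constant on the surface, because $z$ depends on $u_i$ only. Similarly, $u_j=A'(z')/B'(z')$. On an $i$-th circle, $z$ and $w$ are ratios of quadratic polynomials in $t_i$ with a common denominator $Q(t_i)$. So we may take $\lambda_i=\lambda/Q$ and $B_i=B(z)Q^{g_i/2}$. This gives $|\nu_i|=|\lambda||B(z)|^{2/g_i}$. Likewise $|\nu_j|=|\lambda||B'(z')|^{2/g_j}$, and \eqref{eq-closed} follows.

If $g_i=2$, then $F(\cdot,z')$ is a quadratic form in $A$ and $B$. If $g_i=4$, then the two fixed points of the involution $w\mapsto-w$ are interchanged by the other involutions in $\Gamma_i$. So the two roots of $F(\cdot,z')$ form a fiber of $A/B$, and $F(\cdot,z')$ is a linear form in $A$ and $B$. The same applies to $z'$. Therefore
$$
F(z,z')=B(z)^{4/g_i}\,B'(z')^{4/g_j}\,\widetilde F(u_i,u_j),
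$$
where $\widetilde F$ is a polynomial of degree at most $4/g_i$ in $u_i$ and at most $4/g_j$ in $u_j$. The critical values of $u_i$ are those of $A/B$, which do not depend on $u_j$, and the $4/g_i$ roots of $\widetilde F(\cdot,u_j)$. This proves the assertion on the branch data.

A holomorphic function on a polydisc which is rational in each variable separately is rational \cite[Chapter~IX]{BM}. This applies to the branch data. Indeed, a function $f(u)$ is rational of degree at most $2$ exactly when the Wronskian of $1,u,u^2,f,uf,u^2f$ vanishes, and this identity persists for complex arguments. The first assertion of the lemma follows.

By \eqref{eq-closed} we have $\sum_i\partial_i\log|\nu_i|\,du_i=d\log\nu$ for some $\nu$. The required lift is $X/\nu$.
\end{proof}

\begin{lem}\label{l-split}
For each $i$, let $\varphi_{i1},\varphi_{i2},\varphi_{i3}$ be analytic functions on a box which have rational squares and are linearly independent on each $u_i$-line. Let $f$ be an analytic function which belongs to their span on each $u_i$-line, for each $i$. Then, after shrinking, $f$ is a finite sum of functions which have the same property and whose squares are rational.
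\end{lem}

\begin{proof}
First we show by induction on $k$ that $f$ lies in a field generated over $\R(u_1,\dots,u_k)$ by finitely many analytic functions with rational squares. Write $f=\sum_mc_m\varphi_{km}$, where the $c_m$ do not depend on $u_k$. Cramer's rule expresses the $c_m$ through the restrictions of $f$ and $\varphi_{km}$ to three generic hyperplanes $u_k=\mathrm{const}$. The inductive hypothesis applies to these restrictions of $f$, which for $k=1$ are constants.

This field has a basis over $\R(u_1,\dots,u_k)$ formed by products $\psi$ of the generators. Write $f=\sum_\psi R_\psi\psi$ with rational $R_\psi$. Let $L_i$ be the monic operator of order $3$ in $\partial_i$ which annihilates $\varphi_{i1},\varphi_{i2},\varphi_{i3}$. A function with a rational square has rational logarithmic derivatives. Hence $L_i$ has rational coefficients and takes $R_\psi\psi$ to a rational multiple of $\psi$. So $L_if=0$ implies $L_i(R_\psi\psi)=0$ for each $\psi$. It remains to shrink the box away from all poles.
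\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{th-net}]
Under the assumption of (a), no pair is twisted by Lemma~\ref{l-cospheric}, and Lemma~\ref{l-untwisted} applies.

To prove (b), start with any box and apply Lemma~\ref{l-split} to the coordinates of the lift from Lemma~\ref{l-gauge}. After shrinking we get \eqref{eq-roots}, where each $G_m$ is a positive rational function and $\sqrt{G_m}\in E_i$ on each $u_i$-line. Expand $\sqrt{G_m}$ in the basis \eqref{eq-bases}. The coefficients are analytic in the other variables, and the square is rational in $u_i$. For $g_i=2$ this forces either the last coefficient or the first two to vanish identically. For $g_i=4$ it forces two of the three coefficients to vanish identically. Thus $g_i=1,2,4$ give types (I), (II), (III) respectively. In particular, $G_m$ is a polynomial in each variable, and hence a polynomial. Since the initial box was arbitrary, such parametrizations exist near all points of an open dense set.
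\end{proof}

One question remains open here: does part (a), with a possibly different net, hold without the density assumption?

\section{Estimation results}\label{sec-est}

We now turn to Theorem~\ref{th-web}. Let $h(m)$ be the dimension of the space of restrictions to $\Phi$ of polynomials of degree at most $m$ on $\R^{n+1}$. This is the Hilbert function of the irreducible variety $\overline\Phi$, and it does not change when $\Phi$ is replaced by an open subset. If $\Phi$ lies in no smaller sphere, then $h(1)=n+2$. If $\dim\overline\Phi=r$, then $h(m)\sim\deg\overline\Phi\cdot m^r/r!$.

We bound $h(m)$ by degenerating the web to a model one. The device is the nilpotent approximation of vector fields \cite{RS}; compare the use of weighted jets for bounding symmetry algebras in \cite{Kruglikov}. We start with the model.

\begin{lem}\label{l-model}
Let $N_d\subset\R[x,y,z]$, where $d\ge1$, be the common kernel of $\partial_x^{d+1}$, $(\partial_y+x\partial_z)^{d+1}$, and $\partial_z^{d+1}$. Then
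$$
\dim N_d=(d+1)^3-\binom{d+2}3.
$$
In particular, $\dim N_2=23$. The space $N_d$ is spanned by the products of $d$ polynomials from the list
\begin{equation}\label{eq-seven}
1,\quad x,\quad y,\quad z,\quad xy,\quad xz,\quad y(z-xy).
\end{equation}
\end{lem}

\begin{proof}
Give $x,y,z$ the bidegrees $(1,0),(0,1),(1,1)$. The three operators are homogeneous. A polynomial of bidegree $(p,q)$ has the form $x^py^q\varphi(s)$, where $s=z/(xy)$ and $\deg\varphi\le\min(p,q)$. Write $r_+=\max(r,0)$. The first equation says that $\varphi$ is divisible by $s^{(p-d)_+}$. In the coordinates $x,y,z-xy$ the second vector field becomes $\partial_y$, so the second equation says that $\varphi$ is divisible by $(s-1)^{(q-d)_+}$. The third says that $\deg\varphi\le d$. Hence $\dim N_d$ is the number of integer triples $(p,q,c)$ with
$$
(p-d)_++(q-d)_+\le c\le\min(p,q,d).
$$
For a fixed $c$ between $0$ and $d$ there are $(d-c+1)^2+2c(d-c+1)+\binom c2=(d+1)^2-\binom{c+1}2$ of them. Summation gives the formula.

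The polynomials \eqref{eq-seven} belong to $N_1$, so their $d$-fold products belong to $N_d$ by the Leibniz rule. In a lexicographic order with $z$ the largest, their leading monomials are all the squarefree monomials of degree at most $2$. Each monomial $x^ay^bz^c$ with $a,b,c\le d$ and $a+b+c\le2d$ is a product of $d$ of these: write its letters in a row and deal them cyclically into $d$ groups. There are $(d+1)^3-\binom{d+2}3$ such monomials, so the products span $N_d$.
\end{proof}

\begin{lem}\label{l-weights}
Let $D_1,\dots,D_k$ be pointwise independent analytic vector fields on a domain in $\R^k$. Let $W$ be a finite-dimensional space of analytic functions whose restriction to each integral curve of each $D_i$ has dimension at most $d+1$. Then $\dim W\le(d+1)^k$. If some bracket $[D_i,D_j]$ is not everywhere a linear combination of $D_i$ and $D_j$, then $\dim W\le(d+1)^{k-3}\dim N_d$.
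\end{lem}

\begin{proof}
Let $f$ be the vector formed by a basis of $W$. The vectors $f,D_if,\dots,D_i^{d+1}f$ are linearly dependent at each point, hence also over the field of meromorphic functions. Divide a relation by its leading coefficient and differentiate it, if necessary. We see that near a generic point $W$ is annihilated by operators
\begin{equation}\label{eq-ode}
D_i^{d+1}+c_{id}D_i^d+\dots+c_{i0},\qquad i=1,\dots,k,
\end{equation}
with analytic coefficients. Choose coordinates $x_1,\dots,x_k$ centered at this point so that $D_i=\partial_i:=\partial/\partial x_i$ at the origin.

Give each $x_i$ a positive integer weight $w_i$, and give $\partial_i$ the weight $-w_i$. The \emph{initial part} of a function or an operator is the part of lowest weight in its Taylor series. The initial parts of the elements of $W$ span a space $W_0$ of polynomials with $\dim W_0=\dim W$. The initial part $\hat D_i$ of $D_i$ has negative weight, so the initial part of \eqref{eq-ode} is $\hat D_i^{d+1}$. Hence $\hat D_i^{d+1}W_0=0$. Taking all $w_i=1$ we get $\hat D_i=\partial_i$, which proves the first bound.

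For the second bound, we may assume that $[D_1,D_2]$ has a nonzero $D_3$-component at the chosen point. Take
$$
w_1=w_2=2,\qquad w_3=4,\qquad w_4=\dots=w_k=3.
$$
Each term of $D_i-\partial_i$ has weight at least $-2$, with equality only for $x_1\partial_3$ and $x_2\partial_3$. Therefore
$$
\hat D_1=\partial_1+(ax_1+bx_2)\partial_3,\qquad
\hat D_2=\partial_2+(cx_1+ex_2)\partial_3,\qquad
\hat D_i=\partial_i\quad(i\ge3).
$$
The assumption on the bracket means that $c\ne b$. Set $x=x_1$, $y=x_2$, and
$$
z=\bigl(x_3-\tfrac12ax_1^2-bx_1x_2-\tfrac12ex_2^2\bigr)/(c-b).
$$
Then $\hat D_1=\partial_x$, $\hat D_2=\partial_y+x\partial_z$, and $\hat D_3=\partial_z/(c-b)$. Thus
\begin{equation}\label{eq-initial}
W_0\subset N_d\otimes\bigotimes_{l=4}^k\operatorname{span}(1,x_l,\dots,x_l^d),
\end{equation}
and the second bound follows.
\end{proof}

\begin{lem}\label{l-hilbert}
For a $k$-fold with a circular web we have $h(m)\le(2m+1)^k$. If the web is not a net, then $h(m)\le(2m+1)^{k-3}\dim N_{2m}$. If it is a net with a twisted pair, then $h(m)\le(m+1)(2m+1)^{k-1}$.
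\end{lem}

\begin{proof}
On a circle, the polynomials of degree at most $m$ span a space of dimension $2m+1$. Let $D_i$ be local vector fields tangent to the web. If $[D_i,D_j]\in\operatorname{span}(D_i,D_j)$ for all $i,j$, then by the Frobenius theorem any $k-1$ of the fields have a common first integral, and the web is a net. So the first two bounds follow from Lemma~\ref{l-weights} with $d=2m$.

Now let the pair $(1,2)$ of a net be twisted. Shrink so that all $(1,2)$-surfaces are twisted. By Lemma~\ref{l-surface} each of them has an irreducible closure $\overline\Sigma$ of degree at most $4$. A general hyperplane section $C$ of $\overline\Sigma$ is a reduced irreducible curve, and a general hyperplane section of $C$ has at most $4$ points. The restriction sequences give $h^0(\cO_C(l))\le4l+1$ and
$$
h^0(\cO_{\overline\Sigma}(m))\le\sum_{l=0}^m(4l+1)=(m+1)(2m+1).
$$
Choose $2m+1$ values for each of $u_3,\dots,u_k$. A polynomial of degree at most $m$ which vanishes on the resulting $(2m+1)^{k-2}$ surfaces vanishes on $\Phi$. This proves the last bound.
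\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-web}]
The first bound of Lemma~\ref{l-hilbert} gives $\dim\overline\Phi=k$, $n+2\le3^k$, and $\deg\overline\Phi\le2^kk!$. If the web is not a net, then the second bound and Lemma~\ref{l-model} give $n+2\le23\cdot3^{k-3}$ and $\deg\overline\Phi\le\frac56\,2^kk!$. For a net with a twisted pair, the third bound gives $n+2\le18\cdot3^{k-3}$ and $\deg\overline\Phi\le\frac12\,2^kk!$. So under assumption \eqref{eq-threshold} the web is a net without twisted pairs, and Lemma~\ref{l-untwisted} applies.
\end{proof}

\section{Classification results}\label{sec-class}

It remains to construct and describe the extremal $k$-folds of Theorem~\ref{th-sharp}. We use the classical Veronese embedding $p\mapsto pp^T/|p|^2$ of a real projective space into the unit sphere in the space of symmetric matrices; cf.~\cite{Kollar}.

\begin{lem}\label{l-veronese}
The circles in the image of the Veronese embedding are exactly the images of lines. Two distinct intersecting lines give noncospheric circles.
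\end{lem}

\begin{proof}
On the image, polynomials of degree at most $m$ are precisely the forms of degree $2m$ in $p$ divided by $|p|^{2m}$. So an analytic arc is mapped to a circle exactly when the quadratic forms in $p$ span a $3$-dimensional space of functions on it. This holds for lines. On any other arc there are three linear forms with distinct orders of vanishing at a point, and their products have at least five distinct orders. On the union of two intersecting lines the quadratic forms span a space of dimension $5$, whereas on a $2$-sphere the polynomials of degree at most $1$ span a space of dimension $4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-sharp}\textup{(a),(b)}]
In both examples $\Phi$ is the Veronese image of a polynomial vector $p$ on $\R^k$, considered in the smallest sphere containing it.

For (a), let the coordinates of $p$ be all the squarefree monomials in $u_1,\dots,u_k$. The coordinate lines give a circular net, and $h(m)=(2m+1)^k$.

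For (b), let the coordinates of $p$ be the products of the polynomials \eqref{eq-seven} with the squarefree monomials in $u_4,\dots,u_k$. By Lemma~\ref{l-model} we have $h(m)=(2m+1)^{k-3}\dim N_{2m}$, which gives the required $n$ and degree.

Let us find the lines in $p(\R^k)$. On a line, the functions $x,y,z,z-xy,u_l$ are affine in a parameter. So are the products $xy$, $xz$, $y(z-xy)$, $xu_l$, $yu_l$, $zu_l$, and $u_lu_{l'}$ for $l\ne l'$. In each product one factor must therefore be constant. If some $u_l$ varies, then all the other coordinates are constant. If $x$ varies, then $y$ and $z$ are constant. If $y$ varies, then $x$ and $z-xy$ are constant. Thus the lines are exactly the integral curves of
$$
\partial_x,\qquad\partial_y+x\partial_z,\qquad\partial_z,\qquad\partial/\partial u_4,\ \dots,\ \partial/\partial u_k.
$$
By Lemma~\ref{l-veronese} there are exactly $k$ circles through each point, and they are pairwise noncospheric. They form a web which is nowhere a net, because $[\partial_x,\partial_y+x\partial_z]=\partial_z$. A Pythagorean parametrization would give a circular net near a generic point of $\Phi$, so none exists.
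\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-sharp}\textup{(c)}]
By Lemmas~\ref{l-untwisted} and \ref{l-hilbert} the web is not a net. Apply the proof of Lemma~\ref{l-weights}, with $d=2$, to the space $W$ of polynomials of degree at most $1$ on $\Phi$. By dimension, \eqref{eq-initial} is an equality.

Choose a basis $f_0,\dots,f_{n+1}$ of $W$ whose initial parts are linearly independent, and let $r_a$ be their weights. The functions $\varepsilon^{-r_a}f_a(\varepsilon^{w_1}x_1,\dots,\varepsilon^{w_k}x_k)$ are holomorphic in $(\varepsilon,x)$ near the origin. Let $\Psi_\varepsilon\subset P^{n+1}$ be the Zariski closure of the image which they define. For $\varepsilon\ne0$ it is projectively equivalent to $\overline\Phi$. By Lemma~\ref{l-model}, $\Psi_0$ is $V_0\times(P^1)^{k-3}$ embedded by the forms of degree $2$ on each factor. Here $V_0\subset P^6$ is parametrized by \eqref{eq-seven}; its Hilbert function is $\dim N_d$, so it has degree $5$.

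The Hilbert function of $\Psi_0$ is $(2m+1)^{k-3}\dim N_{2m}$. That of $\overline\Phi$ is not smaller, because linear independence of functions is an open condition in $\varepsilon$. It is not larger by Lemma~\ref{l-hilbert}. Hence the homogeneous components of the ideal of $\Psi_\varepsilon$ have constant dimension and vary holomorphically, and the $\Psi_\varepsilon$ form a flat family.

In the same way, replacing $y(z-xy)$ by $y(z-\varepsilon xy)$ degenerates $V_0$ flatly to the variety parametrized by the leading monomials of \eqref{eq-seven}. By the proof of Lemma~\ref{l-model}, this is the normal toric variety of the polytope $\{(a,b,c)\in[0,1]^3:a+b+c\le2\}$. On it, $\cO(d)$ has no higher cohomology for $d\ge0$, and $h^0(\cO(2))=23$ \cite[\S\S3.4--3.5]{Fulton}. Semicontinuity gives the same vanishing on $V_0$, and $h^0(\cO_{V_0}(2))\le23$. Let $L,L_4,\dots,L_k$ be the pullbacks to $\Psi_0$ of $\cO(1)$ from the factors. By the K\"unneth formula these bundles and $\cO_{\Psi_0}$ have no higher cohomology. Also, the hyperplane bundle $H=L^2\otimes L_4^2\otimes\dots\otimes L_k^2$ has $h^0(H)\le n+2$.

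Since $H^1(\cO_{\Psi_0})=H^2(\cO_{\Psi_0})=0$, line bundles extend uniquely to the family near $\varepsilon=0$. So $L$ and the $L_l$ extend, and the formula for $H$ persists. Their sections extend too, because their first cohomology vanishes. We obtain morphisms $\Psi_\varepsilon\to P^6\times(P^1)^{k-3}$, which are embeddings for $\varepsilon=0$ and hence for small $\varepsilon$. Fix a small $\varepsilon\ne0$, and let $V$ be the projection of $\Psi_\varepsilon$ to $P^6$. It spans $P^6$, as $V_0$ does.

Intersection numbers are constant in the family. For $k\ge4$ we thus have $L^4\cdot H^{k-4}=0$, so $\dim V\le3$; for $k=3$ this inequality is obvious. By dimension and irreducibility, $\Psi_\varepsilon=V\times(P^1)^{k-3}$, and $\deg V=L^3\cdot L_4\cdots L_k=5$. Finally, by semicontinuity $h^0(\Psi_\varepsilon,H)\le n+2$, whereas the forms of degree $2$ on each factor span a space of dimension at least $n+2$. So these forms and the coordinates of $P^{n+1}$ span the same space.
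\end{proof}

We end with a problem which our results leave open: describe the circular webs which are not nets and satisfy $n+2<23\cdot3^{k-3}$, beginning with hypersurfaces in $S^4$.

\begin{thebibliography}{99}\small

\bibitem{BHV} A.~I.~Bobenko, E.~Huhnen-Venedey, \emph{Curvature line parametrized surfaces and orthogonal coordinate systems. Discretization with Dupin cyclides}, arXiv:1101.5955.

\bibitem{BM} S.~Bochner, W.~T.~Martin, \emph{Several complex variables}, Princeton Univ. Press, 1948.

\bibitem{Coolidge} J.~L.~Coolidge, \emph{A treatise on the circle and the sphere}, Clarendon Press, Oxford, 1916.

\bibitem{FLS} J.~Frischauf, N.~Lubbes, H.-P.~Schr\"ocker, \emph{Bivariate quaternionic factorizations and surfaces that decompose into two circles}, arXiv:2608.11887.

\bibitem{Fulton} W.~Fulton, \emph{Introduction to toric varieties}, Princeton Univ. Press, 1993.

\bibitem{Hwang} J.-M.~Hwang, \emph{Geometry of webs of algebraic curves}, Duke Math. J. 166 (2017); arXiv:1605.05018.

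\bibitem{Kollar} J.~Koll\'ar, \emph{Quadratic solutions of quadratic forms}, arXiv:1607.01276.

\bibitem{Kruglikov} B.~Kruglikov, \emph{Symmetries of filtered structures via filtered Lie equations}, arXiv:1401.6599.

\bibitem{Lubbes} N.~Lubbes, \emph{Surfaces that are covered by two pencils of circles}, Math. Z. 299 (2021); arXiv:1302.6710.

\bibitem{MHK} J.~M.~Menjanahary, E.~Hoxhaj, R.~Krasauskas, \emph{Classification of Dupin cyclidic cubes by their singularities}, arXiv:2405.07225.

\bibitem{MP} E.~Mezzetti, D.~Portelli, \emph{On threefolds covered by lines}, Abh. Math. Sem. Univ. Hamburg 70 (2000); arXiv:math/0003213.

\bibitem{RS} L.~P.~Rothschild, E.~M.~Stein, \emph{Hypoelliptic differential operators and nilpotent groups}, Acta Math. 137 (1976).

\bibitem{Schicho} J.~Schicho, \emph{The multiple conical surfaces}, Beitr. Algebra Geom. 42 (2001).

\bibitem{SK15} M.~Skopenkov, R.~Krasauskas, \emph{Surfaces containing two circles through each point and Pythagorean 6-tuples}, arXiv:1503.06481.

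\bibitem{SK19} M.~Skopenkov, R.~Krasauskas, \emph{Surfaces containing two circles through each point}, Math. Ann. 373 (2019); arXiv:1512.09062.

\end{thebibliography}

\end{document}
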